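\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[Mean curvature flow with thermal noise of arbitrary intensity]
{A Short Existence Proof for Mean Curvature Flow with Thermal Noise of Arbitrary Intensity}
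\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawasaki--Ohta equation describes an interface that is flattened by
surface tension and roughened by thermal noise. For periodic graphs,
spatially regularized noise and $H^1(\T)$ initial data, Wu and Zhang recently
constructed energy martingale solutions in all dimensions $d\geq2$, assuming
the noise to be small when $d\geq3$. We give a short, self-contained proof of
their theorem, which also removes the smallness assumption. The proof uses one
convex energy, one finite-dimensional approximation and one passage to the
limit. The approximation evolves finitely many Fourier modes and determines
the others by minimizing the energy, so that it inherits the energy inequality
of the equation. No artificial viscosity and no infinite-dimensional It\^o
formula are needed.
\end{abstract}

\maketitle

\section{Introduction}

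At positive temperature, the boundary between two phases relaxes by mean
curvature while being shaken by thermal noise. Suppose that the boundary is the
graph of a function $u$ on the torus $\T=\R^d/\mathbb Z^d$, $d\geq2$. The model
of Kawasaki and Ohta~\cite{KO}, with a spatial cutoff in the noise, is then the
Stratonovich equation
\begin{equation}\label{eq:strat}
 du=(1+|\nabla u|^2)^{1/2}\,
 \dv\left(\frac{\nabla u}{(1+|\nabla u|^2)^{1/2}}\right)dt
 +\sqrt\varepsilon\,(1+|\nabla u|^2)^{1/4}\circ dW_K ,
\end{equation}
with noise intensity $\varepsilon>0$. The diffusion degenerates at large
slopes, and the noise depends nonlinearly on the gradient.

Wu and Zhang~\cite{WZ} proved that \eqref{eq:strat} has global energy
martingale solutions, for every intensity if $d=2$ and below a threshold if
$d\geq3$. They first solve a viscous equation by a Galerkin limit, then justify
It\^o's formula for the area of its solutions, and finally remove the viscosity
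by a second compactness argument. In this paper we reach the equation directly
from an ordinary stochastic differential equation. The argument is the same in
all dimensions and for all intensities.

\subsection{Main results}\label{sec:results}

Let $\beta=(\beta^1,\dots,\beta^K)$ be a standard Brownian motion in $\R^K$.
The noise is $W_K=\sum_{k=1}^Kf_k\beta^k$, where the modes
$f_k\in C^\infty(\T;\R)$ satisfy
\begin{equation}\label{eq:modes}
 \sum_{k=1}^Kf_k(x)^2=\Lambda_K\qquad\text{for all }x\in\T,
\end{equation}
for some constant $\Lambda_K\geq0$. As in \cite{WZ}, we put
\[
 H(p):=(1+|p|^2)^{1/2},\qquad
 \kappa(u):=\dv\frac{\nabla u}{H(\nabla u)},\qquad
 \cA(u):=\int_{\T}H(\nabla u)\,dx,\qquad
 \lambda:=\frac{\varepsilon\Lambda_K}{8}.
\]

\begin{theorem}\label{thm:main}
Let $d\geq2$, $\varepsilon>0$ and $T\in(0,\infty)$, and assume
\eqref{eq:modes}. Let $\Lambda$ be a Borel probability measure on $H^1(\T)$
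with
\[
 I_0:=1+\int_{H^1(\T)}\|z\|_{H^1(\T)}^2\,\Lambda(dz)<\infty.
\]
Then the It\^o form \eqref{eq:ito} of \eqref{eq:strat} has an energy martingale
solution $u$ on $[0,T]$ with initial law $\Lambda$, in the sense of
Definition~\ref{def:solution}. Its paths are continuous in $L^2(\T)$, and
\begin{gather}
 \E\Bigl[\esssup_{0<t<T}\cA(u(t))^2\Bigr]
 +\E\left[\left(\int_0^T\!\!\int_{\T}H(\nabla u)\kappa(u)^2\,dx\,dt\right)^2\right]
 \leq C_TI_0,\label{eq:area}\\
 \E\Bigl[\esssup_{0<t<T}\|H(\nabla u(t))\|_{L^2(\T)}^2\Bigr]
 +\E\int_0^T\!\!\int_{\T}\left(\left|\frac{D^2u}{H(\nabla u)}\right|^2
 +H(\nabla u)^2\kappa(u)^2\right)dx\,dt\leq C_TI_0.\label{eq:dirichlet}
\end{gather}
The constant $C_T$ depends only on $d$, $T$, $\varepsilon$ and the modes
$f_1,\dots,f_K$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{WZ}, with the same notion of
solution and the same dependence of the bounds on $\Lambda$. That theorem
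assumes $\lambda<(d+1)/(2(d-1))$ when $d\geq3$. It also bounds only
$\esssup_t\E\|\nabla u(t)\|_{L^2}^2$, whereas the supremum in
\eqref{eq:dirichlet} is inside the expectation. We make no claim about
uniqueness.
\end{remark}

\subsection{Background of the model}

The exponent $1/4$ in \eqref{eq:strat} has a geometric origin. Thermal forcing
perturbs the normal velocity $\partial_tu/H(\nabla u)$ by a noise that is white
with respect to the surface measure $H(\nabla u)\,dx$. Relative to $dx$, such a
noise has amplitude $H(\nabla u)^{-1/2}$, so the height feels the amplitude
$H(\nabla u)^{1/2}$. Formal derivations can be found in \cite{KK} and
\cite[Section~1.2]{WZ}.

\subsection{Key ideas and technical comments}

The proof rests on three observations. Here $H$ stands for $H(\nabla u)$.

\emph{One energy gives both estimates.} We work with a convex functional
$\cE(u)$ comparable to $\int(H+\eta H^2)\,dx$, and take $\eta=1/R$, where $R$ is
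the size of the initial datum in $H^1(\T)$. The initial energy is then of order
$R$, and we show that the energy and the total dissipation stay of order $R$ in
mean square. The first term of the energy yields \eqref{eq:area}, and the second
yields \eqref{eq:dirichlet}. An exponential factor in the definition of $\cE$
adds enough convexity at bounded slopes to absorb noise of any intensity.

\emph{Minimization replaces viscosity.} The usual Galerkin scheme sets the high
Fourier modes to zero. This respects the Dirichlet energy but not the area,
which is why an intermediate viscous equation is needed in \cite{WZ}. We instead
choose the high modes so as to minimize $\cE$, given the low ones. The minimal
value is a function of the low modes that $\cE$ touches from above. Its first
derivative therefore agrees with that of $\cE$, and its second derivative is no
larger. Consequently, the formal energy inequality holds for the scheme, by the
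finite-dimensional It\^o formula.

\emph{The Hessian is integrable.} Since $2|D^2u|\leq H^2+|D^2u/H|^2$, the bound
\eqref{eq:dirichlet} controls $D^2u$ in $L^1$. Strong convergence of the
gradients follows by interpolation. Each term in the drift is then a bounded,
almost everywhere convergent factor times a factor converging weakly in $L^2$.
All compactness takes place in the Polish space $C([0,T];L^2(\T))$.

Besides standard stochastic calculus and functional analysis, we use classical
elliptic regularity, recalled in Section~\ref{sec:reconstruction}. It serves
only to make the approximations smooth and does not enter any estimate.

\subsection{Comments on the literature}\leavevmode

\textbf{Stochastic curvature flows.}
The closest work is \cite{WZ}. From it we take the solution concept and the way
the weighted Hessian is identified through the chain rule for $\nabla u/H$.
Lemma~\ref{lem:null} below is a form of the weighted Newton identity
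\cite[Proposition~3.4]{WZ}. We prove everything that we use from that paper. For
spatially constant normal noise, martingale solutions were obtained by
Hofmanov\'a, R\"oger and von Renesse~\cite{HRR} for $d=2$, and by Dabrock,
Hofmanov\'a and R\"oger~\cite{DHR} for Lipschitz data in all dimensions. Both
papers use vanishing viscosity. Xu and Zhou~\cite{XZ} construct
local-in-time flows of hypersurfaces with spatially dependent noise.

\textbf{Convex energies and entropy closures.}
Energies of the gradient other than the area and the Dirichlet integral were
used for stochastic mean curvature flow in \cite{DHR}. Absorbing quadratic terms
by exponential weights is a classical device for quasilinear equations
\cite{LU}. Recovering a function from finitely many moments by convex
minimization is the entropy closure of kinetic theory, see
Levermore~\cite{Lev}, and it is dual to Galerkin approximation in entropy
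variables, see J\"ungel~\cite{Jun}. Braukhoff, Huber and J\"ungel~\cite{BHJ}
preserve an entropy inequality for stochastic cross-diffusion systems by a
related regularization. We apply the closure to a functional of the gradient.

\textbf{Identification of martingales.}
We identify the stochastic integral through its covariation with the driving
Brownian motion, an idea of Brze\'zniak and Ondrej\'at~\cite{BO} that is also
used in \cite{HRR,WZ}. An upper bound on the second moment is enough here, so
weak convergence of the drift suffices.

\subsection{Structure of the paper}

Section~\ref{sec:ito} recalls the notion of solution. Section~\ref{sec:spatial}
defines the energy and proves two inequalities for smooth functions. The scheme
and its bounds are in Section~\ref{sec:scheme}, and the limit is taken in
Section~\ref{sec:limit}.

\section{The It\^o formulation and solution concept}\label{sec:ito}

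We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\T)$. Matrices carry the Frobenius norm, and
$(\nabla v)_{ij}=\partial_jv_i$ for a vector field $v$. An integral without a
domain is over $\T$. The notation $A\lesssim B$ means $A\leq CB$, and
$A\asymp B$ means $A\lesssim B\lesssim A$. Such constants, and those called $c$
or $C$, are positive and depend only on $d$, $T$, $\varepsilon$ and the modes.
In particular, they do not depend on $\Lambda$ or on the parameters $\eta$ and
$N$ introduced below.

Let $H=H(\nabla u)$, $n=\nabla u/H$ and $G_k(u):=f_kH^{1/2}$. For smooth $u$,
\begin{equation}\label{eq:chain}
 \nabla n=(I-n\otimes n)\frac{D^2u}{H},\qquad
 \nabla G_k(u)=H^{1/2}\nabla f_k+\frac{f_k}{2H^{3/2}}D^2u\,\nabla u.
\end{equation}
Differentiating \eqref{eq:modes} gives $\sum_kf_k\nabla f_k=0$. The
Stratonovich correction $\frac\varepsilon2\sum_kDG_k(u)[G_k(u)]$ therefore
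equals $\lambda H^{-3}\nabla u\cdot D^2u\,\nabla u$, and the It\^o form of
\eqref{eq:strat} is
\begin{equation}\label{eq:ito}
 du=b(u)\,dt+\sqrt\varepsilon\sum_{k=1}^KG_k(u)\,d\beta^k,\qquad
 b(u):=H\kappa(u)+\lambda\,n\cdot\frac{D^2u}{H}\,n.
\end{equation}
If $u\in H^1(\T)$ and $n\in H^1(\T;\R^d)$, the weighted Hessian is
\emph{defined} by
\begin{equation}\label{eq:weighted}
 \frac{D^2u}{H}:=(I-n\otimes n)^{-1}\nabla n.
\end{equation}
The inverse exists because $|n|<1$. By \eqref{eq:chain}, the definition is
consistent for smooth $u$.

\begin{definition}[{\cite[Definition~2.1]{WZ}}]\label{def:solution}
Let $m=3+d/2$. An \emph{energy martingale solution} of \eqref{eq:ito} with
initial law $\Lambda$ is a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ with the usual
conditions, a standard $(\mathcal F_t)$-Brownian motion $\beta$ in $\R^K$, and
an adapted process $u$ with almost surely continuous paths in $H^{-m}(\T)$, such
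that:
\begin{enumerate}
\item $u$ and $n$ belong to $L^2(\Omega\times(0,T);H^1(\T))$, and $D^2u/H$ and
$H^{1/2}\kappa(u)$ belong to $L^2(\Omega\times(0,T)\times\T)$;
\item $u(0)$ is an $\mathcal F_0$-measurable, $H^1(\T)$-valued random variable
with law $\Lambda$;
\item almost surely, for all $\varphi\in C^\infty(\T)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
 \langle u(t)-u(0),\varphi\rangle=\int_0^t\langle b(u),\varphi\rangle\,ds
 +\sqrt\varepsilon\sum_{k=1}^K\int_0^t\langle G_k(u),\varphi\rangle\,d\beta^k_s.
\end{equation}
\end{enumerate}
\end{definition}

\section{Geometric identities and spatial energy estimates}\label{sec:spatial}

In this section $u\in C^\infty(\T)$. A smooth radial function of $p\in\R^d$ is
also regarded as a function of $r=|p|$, and a prime denotes $d/dr$. In
expressions involving $u$, such functions are evaluated at $p=\nabla u$.

\subsection{The Hessian along and across level sets}

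Write $\nabla u=re$ with $|e|=1$, taking for $e$ the first coordinate vector
where $\nabla u=0$. With $P=I-e\otimes e$, split the Hessian into
\[
 a:=e\cdot D^2u\,e,\qquad \xi:=PD^2u\,e,\qquad B:=PD^2u\,P,
 \qquad\text{and put }\sigma:=\tr B.
\]
Then $D^2u\,e=ae+\xi$, $\Delta u=a+\sigma$,
$|D^2u|^2=a^2+2|\xi|^2+|B|^2$ and $\sigma^2\leq d|B|^2$. For every smooth radial
$g$,
\begin{equation}\label{eq:div}
 \dv(g\nabla u)=(rg)'a+g\sigma.
\end{equation}
Taking $g=1/H$, we find
\begin{equation}\label{eq:drift}
 H\kappa(u)=\sigma+\frac a{H^2},\qquad
 b(u)=\sigma+\frac a{H^2}+\ell a,\qquad\text{where }\ell:=\frac{\lambda r^2}{H^3}.
\end{equation}

\begin{lemma}\label{lem:null}
Let $\gamma$ be smooth and radial, and let $\psi(p):=\int_0^1s\gamma(sp)\,ds$.
Then
\[
 \int\gamma\,(a\sigma-|\xi|^2)=\int\psi\,(|B|^2-\sigma^2).
\]
\end{lemma}

\begin{proof}
The vector field $X=\Delta u\,\nabla u-D^2u\,\nabla u=r(\sigma e-\xi)$ has
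divergence
\[
 (\Delta u)^2-|D^2u|^2=2(a\sigma-|\xi|^2)+\sigma^2-|B|^2.
\]
Since $\nabla[\psi(\nabla u)]=\psi'(ae+\xi)$, it follows that
\[
 \dv(\psi X)=(2\psi+r\psi')(a\sigma-|\xi|^2)+\psi(\sigma^2-|B|^2).
\]
Now $2\psi+r\psi'=\gamma$, and the left side has integral zero.
\end{proof}

\subsection{The energy and its dissipation}

Fix $\eta\in(0,1]$ and define
\begin{equation}\label{eq:energy}
 \cE(u):=\int\Phi(\nabla u),\qquad
 \Phi(p):=\int_0^{H(p)}(1+\eta h)\,e^{-2d\lambda/h}\,dh.
\end{equation}
For $\lambda=0$ this is the area plus a multiple of the Dirichlet energy, up to
a constant. We have $D\Phi(p)=wp$ and $D^2\Phi=\alpha\,e\otimes e+wP$, where
\begin{equation}\label{eq:alpha}
 w=(\eta+H^{-1})\,e^{-2d\lambda/H},\qquad
 \alpha=(rw)'=(\eta+H^{-3})\,e^{-2d\lambda/H}+2d\,\ell w.
\end{equation}
The exponential was chosen to produce the last term, which gives
$\ell w\leq\alpha/(2d)$. Since $H\geq1$ and $\ell\leq\lambda$, we also have
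\begin{equation}\label{eq:sizes}
 w\asymp\eta+H^{-1},\qquad \eta+H^{-3}\lesssim\alpha\lesssim w,\qquad
 \Phi\asymp H+\eta H^2\asymp H^2w.
\end{equation}
In particular, $c\eta I\leq D^2\Phi\leq CI$. Moreover
$(Hw)^2\leq(1+\eta H)^2\lesssim\Phi$, so that
\begin{equation}\label{eq:sublinear}
 \int Hw\lesssim\cE(u)^{1/2}.
\end{equation}
The dissipation will be measured by
\[
 \cD(u):=\int\Bigl(w\sigma^2+wH^2\kappa(u)^2+\eta\,\frac{|D^2u|^2}{H^2}\Bigr).
\]
By \eqref{eq:sizes}, $\cE$ and $\cD$ control all the quantities in
Theorem~\ref{thm:main}:
\begin{equation}\label{eq:control}
 \cA(u)+\eta\|H\|^2\lesssim\cE(u),\qquad
 \int H\kappa(u)^2+\eta\|H\kappa(u)\|^2+\eta\Bigl\|\frac{D^2u}H\Bigr\|^2
 \lesssim\cD(u).
\end{equation}

\subsection{Spatial terms in the energy estimate}

The derivatives of the energy are
\[
 D\cE(u)[h]=-\int(\alpha a+w\sigma)h,\qquad
 D^2\cE(u)[h,h]=\int\nabla h\cdot D^2\Phi\,\nabla h,
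\]
where the first formula uses \eqref{eq:div}. The next proposition bounds the
drift and the quadratic variation that arise in It\^o's formula for $\cE$.

\begin{proposition}\label{prop:spatial}
For all $u\in C^\infty(\T)$ and $\eta\in(0,1]$,
\begin{gather}
 D\cE(u)[b(u)]+\frac\varepsilon2\sum_{k=1}^KD^2\cE(u)[G_k(u),G_k(u)]
 \leq-c\,\cD(u)+C\,\cE(u)^{1/2},\label{eq:coercive}\\
 \sum_{k=1}^K\bigl(D\cE(u)[G_k(u)]\bigr)^2
 \lesssim\cE(u)^{1/2}\bigl(\cE(u)+\cD(u)\bigr).\label{eq:bracket}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. The drift.} By \eqref{eq:chain} and $\sum_kf_k\nabla f_k=0$,
\[
 \frac\varepsilon2\sum_k\nabla G_k\cdot D^2\Phi\,\nabla G_k
 =\frac\varepsilon2H\sum_k\nabla f_k\cdot D^2\Phi\,\nabla f_k
 +\ell(\alpha a^2+w|\xi|^2).
\]
The first term on the right is at most $CHw$, so by \eqref{eq:sublinear} it
contributes at most $C\cE(u)^{1/2}$. By \eqref{eq:drift}, the rest of the left
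side of \eqref{eq:coercive} is $-J$, where
\begin{align*}
 J&=\int\Bigl[(\alpha a+w\sigma)\Bigl(\sigma+\frac a{H^2}+\ell a\Bigr)
 -\ell(\alpha a^2+w|\xi|^2)\Bigr]\\
 &=\int\Bigl[\frac{\alpha a^2}{H^2}+\Bigl(\alpha+\frac w{H^2}\Bigr)|\xi|^2
 +w\sigma^2+\gamma\,(a\sigma-|\xi|^2)\Bigr],
 \qquad\gamma:=\alpha+\frac w{H^2}+\ell w.
\end{align*}
Lemma~\ref{lem:null} removes the mixed term:
\[
 J=\int\Bigl[\frac{\alpha a^2}{H^2}+\Bigl(\alpha+\frac w{H^2}\Bigr)|\xi|^2
 +\psi|B|^2+(w-\psi)\sigma^2\Bigr].
\]
Since $\ell w\leq\alpha/(2d)$, we have
$\eta\lesssim\gamma\leq(1+\frac1{2d})(\alpha+w)$. Also
$\int_0^1s(\alpha+w)(sp)\,ds=w(p)$, because $(r^2w)'=r(\alpha+w)$. Hence
$\eta\lesssim\psi\leq(1+\frac1{2d})w$. Using $|B|^2\geq\sigma^2/d$ on one half
of $\psi|B|^2$, we obtain
\[
 \psi|B|^2+(w-\psi)\sigma^2
 \geq\frac\psi2|B|^2+\Bigl(w-\Bigl(1-\frac1{2d}\Bigr)\psi\Bigr)\sigma^2
 \geq\frac\psi2|B|^2+\frac w{4d^2}\sigma^2.
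\]
Together with \eqref{eq:sizes}, this gives
\[
 J\gtrsim\int\Bigl[(\eta+H^{-3})\frac{a^2}{H^2}+\eta(|\xi|^2+|B|^2)+w\sigma^2\Bigr]
 \gtrsim\cD(u).
\]
For the last inequality we used $H^2\kappa(u)^2\leq2\sigma^2+2a^2/H^4$ and
$w/H^2\leq\eta+H^{-3}$. This proves \eqref{eq:coercive}.

\emph{Step 2. The quadratic variation.} Let
$g(p):=\int_0^1(H^{1/2}\alpha)(sp)\,ds$. Then $(rg)'=H^{1/2}\alpha$. Moreover
$0\leq g\leq H^{1/2}w$, because $H$ increases with $r$ and
$\int_0^1\alpha(sp)\,ds=w(p)$. By \eqref{eq:div} and an integration by parts,
\[
 D\cE(u)[G_k(u)]=-\int f_kH^{1/2}(\alpha a+w\sigma)
 =\int g\,\nabla u\cdot\nabla f_k-\int f_k(H^{1/2}w-g)\sigma.
\]
The absolute value of this is at most $C\int H^{1/2}w(H+|\sigma|)$. By the
Cauchy--Schwarz inequality, its square is at most
$C\int Hw\cdot\int w(H^2+\sigma^2)$. Now \eqref{eq:bracket} follows from
\eqref{eq:sizes} and \eqref{eq:sublinear}.
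\end{proof}

\section{Construction of the approximate solutions}\label{sec:scheme}

Let $V_N$ be the space of real trigonometric polynomials with frequencies of
length at most $N\geq1$, and let $\Pi_N$ be the $L^2$-orthogonal projection onto
$V_N$.

\subsection{Reconstruction from finitely many modes}\label{sec:reconstruction}

Fix $N$ and $\eta$. For $z\in V_N$, define
\begin{equation}\label{eq:U}
 U(z):=\operatorname{argmin}\{\cE(v):v\in H^1(\T),\ \Pi_Nv=z\},\qquad
 E(z):=\cE(U(z)).
\end{equation}
The constraint fixes the mean of $v$. Thus $\cE$ is continuous, coercive and
strictly convex on the admissible set, and the minimizer exists and is unique.
Adding a constant to $z$ adds the same constant to $U(z)$.

We use two classical facts about weak solutions $v\in H^1(\T)$.
\begin{enumerate}
\item[(R1)] If $\Phi$ is smooth, $D^2\Phi$ is bounded and uniformly positive
definite, and $\dv D\Phi(\nabla v)$ is smooth, then $v$ is smooth. This is the
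De Giorgi--Nash theorem, applied to the derivatives of $v$, followed by Schauder
theory; see \cite[Section~8.3]{Evans} and \cite[Chapters~6 and~8]{GT}.
\item[(R2)] If $A$ is a smooth, positive definite matrix field and
$\dv(A\nabla v)\in H^{s-2}(\T)$ for an integer $s\geq2$, then $v\in H^s(\T)$;
see \cite[Theorem~8.10]{GT}.
\end{enumerate}

\begin{lemma}\label{lem:U}
Each $U(z)$ is a smooth function, and the map $U:V_N\to H^s(\T)$ is smooth for
every integer $s>2+d/2$. For $u=U(z)$ and $h\in C^\infty(\T)$,
\begin{equation}\label{eq:touch}
 DE(z)[\Pi_Nh]=D\cE(u)[h],\qquad
 D^2E(z)[\Pi_Nh,\Pi_Nh]\leq D^2\cE(u)[h,h].
\end{equation}
\end{lemma}

\begin{proof}
Let $X^s=H^s(\T)\cap\ker\Pi_N$. By convexity, $U(z)=z+y$, where $y\in X^1$ is
the unique solution of the Euler--Lagrange equation
\[
 F(z,y):=(I-\Pi_N)\dv D\Phi(\nabla z+\nabla y)=0.
\]
The equation says that $\dv D\Phi(\nabla U(z))\in V_N$, so $U(z)$ is smooth by
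(R1). Since $s-1>d/2$, the map $F:V_N\times X^s\to X^{s-2}$ is smooth. Its
derivative in $y$ at the solution is
$h\mapsto(I-\Pi_N)\dv(D^2\Phi(\nabla U(z))\nabla h)$. This is an isomorphism
from $X^s$ to $X^{s-2}$, by the Lax--Milgram theorem on $X^1$ and (R2). The
implicit function theorem shows that $U$, and hence $E$, is smooth.

Finally, $u+\theta h$ is admissible in the definition of $E(z+\theta\Pi_Nh)$. So
the function $\theta\mapsto\cE(u+\theta h)-E(z+\theta\Pi_Nh)$ is nonnegative,
and it vanishes at $\theta=0$. Its first derivative there is zero and its second
derivative is nonnegative, which is \eqref{eq:touch}.
\end{proof}

\subsection{Galerkin construction and uniform estimates}

Take a stochastic basis carrying a Brownian motion $\beta$ and an
$\mathcal F_0$-measurable $u_0$ with law $\Lambda$. From now on,
\[
 R:=1+\bigl\lceil\|u_0\|_{H^1(\T)}\bigr\rceil,\qquad\eta:=1/R.
\]
Thus $\eta$ is $\mathcal F_0$-measurable and takes countably many values, and
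$\E R^2\lesssim I_0$. Consider the equation in $V_N$
\begin{equation}\label{eq:scheme}
 dz^N=\Pi_Nb(u^N)\,dt+\sqrt\varepsilon\sum_{k=1}^K\Pi_NG_k(u^N)\,d\beta^k,\qquad
 u^N:=U(z^N),\qquad z^N(0)=\Pi_Nu_0.
\end{equation}
On each event $\{R=j\}$ its coefficients are smooth functions of $z^N$, by
Lemma~\ref{lem:U}. It therefore has a unique solution up to an explosion time
$\zeta$. Note that $\Pi_Nu^N=z^N$.

\begin{proposition}\label{prop:bounds}
Almost surely $\zeta>T$, and $u^N$ satisfies \eqref{eq:area} and
\eqref{eq:dirichlet} with a constant independent of $N$. In particular,
$\E\int_0^T\|b(u^N)\|^2dt\lesssim I_0$.
\end{proposition}

\begin{proof}
Since $u_0$ is admissible in the definition of $U(\Pi_Nu_0)$,
\[
 \cE(u^N(0))\leq\cE(u_0)\lesssim\cA(u_0)+\eta\|H(\nabla u_0)\|^2\lesssim R.
\]
Apply It\^o's formula to $E(z^N)=\cE(u^N)$. By \eqref{eq:touch} and
\eqref{eq:coercive}, for $t<\zeta$,
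\[
 \cE(u^N(t))+c\int_0^t\cD(u^N)\,ds\leq CR+C\int_0^t\cE(u^N)^{1/2}\,ds+M_t,
\]
where $M_t=\sqrt\varepsilon\sum_k\int_0^tD\cE(u^N)[G_k(u^N)]\,d\beta^k$. Put
$\Theta_t:=\sup_{s\leq t}\cE(u^N(s))+\int_0^t\cD(u^N)\,ds$. The last inequality
and \eqref{eq:bracket} give, for $t\leq T$ with $t<\zeta$,
\begin{equation}\label{eq:Theta}
 \Theta_t\lesssim R+\Theta_t^{1/2}+\sup_{s\leq t}|M_s|,\qquad
 \langle M\rangle_t\lesssim\Theta_t^{3/2}.
\end{equation}

The coefficients of \eqref{eq:scheme} depend only on $\nabla z^N$, and
$\eta\|\nabla z^N\|^2\leq\eta\|\nabla u^N\|^2\lesssim\Theta$. They are thus
bounded as long as $\Theta$ is bounded, and no explosion can occur during that
time. Hence $\tau_L:=T\wedge\inf\{t<\zeta:\Theta_t\geq L\}$ satisfies
$\tau_L<\zeta$ almost surely, for every $L>0$. Moreover,
$\Theta_{\tau_L}\leq\max(L,\Theta_0)$ is square integrable. By
\eqref{eq:Theta} and Doob's inequality,
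\[
 \E\Theta_{\tau_L}^2\lesssim\E R^2+\E\Theta_{\tau_L}+\E\Theta_{\tau_L}^{3/2}.
\]
Young's inequality gives $\E\Theta_{\tau_L}^2\lesssim I_0$, and so
$\mathbb P(\tau_L<T)\lesssim I_0/L^2$. Letting $L\to\infty$, we conclude that
$\zeta>T$ almost surely and $\E\Theta_T^2\lesssim I_0$.

By \eqref{eq:control}, the left side of \eqref{eq:area} for $u^N$ is at most
$C\,\E\Theta_T^2\lesssim I_0$. That of \eqref{eq:dirichlet} is at most
$C\,\E[R\,\Theta_T]\lesssim I_0$. The last assertion follows from
$|b(u)|\leq|H\kappa(u)|+\lambda|D^2u/H|$.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\subsection{Compactness and identification of geometric terms}

\begin{lemma}\label{lem:tight}
We have $\E\sup_{t\leq T}\|u^N(t)\|^2\lesssim I_0$. Along a subsequence,
$(u^N,\beta)$ converges in law in the Polish space
$\mathcal X:=C([0,T];L^2(\T))\times C([0,T];\R^K)$. Under the limit law, the
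first component has law $\Lambda$ at time zero.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bounds}, the drift integral in \eqref{eq:scheme} is
bounded in $L^2(\Omega;C^{1/2}([0,T];L^2(\T)))$. Since
$\sum_k\|G_k(u)\|^2=\Lambda_K\cA(u)$, the Burkholder--Davis--Gundy inequality
gives
\[
 \E\Bigl\|\sum_k\int_s^t\Pi_NG_k(u^N)\,d\beta^k\Bigr\|^4
 \lesssim|t-s|^2\,\E\sup_{[0,T]}\cA(u^N)^2\lesssim|t-s|^2I_0.
\]
Kolmogorov's criterion and \eqref{eq:dirichlet} now yield
\[
 \E\|z^N\|_{C^{1/8}([0,T];L^2(\T))}^2+\E\sup_{t\leq T}\|\nabla z^N(t)\|^2
 \lesssim I_0.
\]
By the theorems of Rellich and Arzel\`a--Ascoli, $(z^N,\beta)$ is tight in
$\mathcal X$. All the claims follow, because $z^N(0)\to u_0$ in $L^2(\T)$ and
\[
 \E\sup_{t\leq T}\|u^N(t)-z^N(t)\|^2
 \leq N^{-2}\,\E\sup_{t\leq T}\|\nabla u^N(t)\|^2\lesssim N^{-2}I_0.\qedhere
\]
\end{proof}

By Skorokhod's representation theorem, there are copies of these pairs on a new
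probability space $\Omega$, denoted by $(u^N,\beta^N)$, which converge almost
surely in $\mathcal X$ to a pair $(u,\beta)$. Sobolev norms and spatial
derivatives are Borel functions of the path, being limits of those of its
Fourier partial sums. The copies are therefore smooth in space and obey the same
bounds. Put
\[
 \cQ:=\Omega\times(0,T)\times\T,\qquad H_N:=H(\nabla u^N),\qquad
 n_N:=\nabla u^N/H_N.
\]
The symbols $H$ and $n$ now refer to the limit $u$.

\begin{proposition}\label{prop:limit}
The limit $u$ has the regularity in Definition~\ref{def:solution}(1) and
satisfies \eqref{eq:area} and \eqref{eq:dirichlet}. Along a subsequence,
\begin{equation}\label{eq:conv}
 b(u^N)\rightharpoonup b(u)\quad\text{weakly in }L^2(\cQ),\qquad
 G_k(u^N)\to G_k(u)\quad\text{strongly in }L^2(\cQ).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The gradients.} The sequence $u^N$ converges almost everywhere in
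$\Omega$ with values in $C([0,T];L^2(\T))$, and it is bounded in mean square.
Hence $u^N\to u$ in $L^1(\cQ)$ and $u\in L^2(\cQ)$. By \eqref{eq:dirichlet},
\[
 \|D^2u^N\|_{L^1(\cQ)}\leq\|H_N\|_{L^2(\cQ)}\,\|D^2u^N/H_N\|_{L^2(\cQ)}
 \lesssim I_0.
\]
Since $W^{2,1}(\T)$ embeds compactly in $W^{1,1}(\T)$, for each $\delta>0$ there
is $C_\delta$ such that
\[
 \|\nabla v\|_{L^1(\T)}\leq\delta\|D^2v\|_{L^1(\T)}+C_\delta\|v\|_{L^1(\T)}
 \qquad\text{for all }v\in W^{2,1}(\T).
\]
Taking $v=u^N-u^{N'}$ and integrating over $\Omega\times(0,T)$ shows that
$\nabla u^N$ is Cauchy in $L^1(\cQ)$. Thus $\nabla u^N\to\nabla u$ in $L^1(\cQ)$
and, along a subsequence, almost everywhere. The convergence of $G_k(u^N)$
follows from $|H(p)^{1/2}-H(q)^{1/2}|^2\leq|p-q|$. By Fatou's lemma, for almost
every $(\omega,t)$,
\[
 \int H(\nabla u(t))^j\leq\liminf_{N\to\infty}\,\sup_{[0,T]}\int H_N^j,
 \qquad j=1,2.
\]
Fatou's lemma on $\Omega$ then bounds the first terms of \eqref{eq:area} and
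\eqref{eq:dirichlet}.

\emph{Step 2. The second-order terms.} Along a further subsequence,
$D^2u^N/H_N\rightharpoonup Y$ and $H_N\kappa(u^N)\rightharpoonup Z$ in
$L^2(\cQ)$. Weak convergence in $L^2(\cQ)$ is preserved under multiplication by
uniformly bounded factors that converge almost everywhere. So
\eqref{eq:chain} gives
\[
 \nabla n_N=(I-n_N\otimes n_N)\frac{D^2u^N}{H_N}\rightharpoonup(I-n\otimes n)Y.
\]
As $n_N\to n$ in $L^2(\cQ)$, we get $\nabla n=(I-n\otimes n)Y\in L^2(\cQ)$. This
means that $Y=D^2u/H$ in the sense of \eqref{eq:weighted}. Taking traces,
$\kappa(u^N)\rightharpoonup\kappa(u)$. On the other hand,
$\kappa(u^N)=H_N^{-1}\cdot H_N\kappa(u^N)\rightharpoonup Z/H$. Hence
$Z=H\kappa(u)$, and in the same way
\[
 H_N^{1/2}\kappa(u^N)\rightharpoonup H^{1/2}\kappa(u),\qquad
 b(u^N)\rightharpoonup Z+\lambda\,n\cdot Yn=b(u).
\]
The functionals $y\mapsto\E\bigl(\int_0^T\|y\|^2dt\bigr)^j$, $j=1,2$, are convex
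and lower semicontinuous on $L^2(\cQ)$, hence weakly lower semicontinuous. This
bounds the remaining terms of \eqref{eq:area} and \eqref{eq:dirichlet}.
\end{proof}

\subsection{Existence of energy martingale solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by
$(u,\beta)$. The process $u$ is adapted and continuous in $L^2(\T)$, and $u(0)$
has law $\Lambda$. The fields $\nabla u$ and $\nabla n$ are limits of the
gradients of spatial mollifications of $u$ and $n$. They therefore have
predictable versions, and so do $b(u)$ and $G_k(u)$. In view of
Proposition~\ref{prop:limit}, it remains to show that $\beta$ is an
$(\mathcal F_t)$-Brownian motion and that \eqref{eq:weak} holds.

\emph{Step 1. Martingale identities.} Fix a trigonometric polynomial $\varphi$
and set
\[
 X_t:=\langle u(t)-u(0),\varphi\rangle-\int_0^t\langle b(u),\varphi\rangle\,ds,
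 \qquad g_k:=\sqrt\varepsilon\,\langle G_k(u),\varphi\rangle.
\]
Define $X^N$ and $g^N_k$ in the same way from $u^N$. By Lemma~\ref{lem:tight}
and \eqref{eq:conv}, $X^N_t\rightharpoonup X_t$ in $L^2(\Omega)$ for every $t$,
and $g_k^N\to g_k$ in $L^2(\Omega\times(0,T))$.

If $\varphi\in V_N$, then $\langle u^N,\varphi\rangle=\langle z^N,\varphi\rangle$,
so on the original space \eqref{eq:scheme} gives
$X^N=\sum_k\int_0^\cdot g^N_k\,d\beta^k$. Let $s<t$, and let $\Psi$ be a bounded
continuous function on $\mathcal X$ that depends only on the path up to time
$s$. By equality of laws,
\begin{equation}\label{eq:mart}
 \E\bigl[(S^N_t-S^N_s)\,\Psi(u^N,\beta^N)\bigr]=0
\end{equation}
whenever $S^N$ is one of the processes
\[
 \beta^{N,k}_t,\qquad\beta^{N,k}_t\beta^{N,l}_t-\delta_{kl}t,\qquad X^N_t,\qquad
 X^N_t\beta^{N,k}_t-\int_0^tg^N_k\,ds.
\]
At fixed times, $\beta^N$ and $\Psi(u^N,\beta^N)$ converge in $L^p(\Omega)$ for
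every $p<\infty$. Each term of \eqref{eq:mart} thus contains at most one weakly
convergent factor, and we may pass to the limit. The four limit processes are
martingales for the filtration generated by $(u,\beta)$. Being continuous, they
are also $(\mathcal F_t)$-martingales. By L\'evy's theorem, $\beta$ is a standard
$(\mathcal F_t)$-Brownian motion. Furthermore, $X$ is a square-integrable
martingale whose covariation with $\beta^k$ is $\int_0^\cdot g_k\,ds$.

\emph{Step 2. Identification of the stochastic integral.} Let
$W_t:=\sum_k\int_0^tg_k\,d\beta^k$. The covariation just found gives
$\E[X_tW_t]=\E\int_0^t\sum_kg_k^2\,ds=\E W_t^2$. By weak lower semicontinuity,
It\^o's isometry on the original space, and the strong convergence of $g_k^N$,
\[
 \E X_t^2\leq\liminf_{N\to\infty}\E(X^N_t)^2
 =\lim_{N\to\infty}\E\int_0^t\sum_k(g^N_k)^2\,ds=\E W_t^2.
\]
Hence $\E(X_t-W_t)^2=\E X_t^2-\E W_t^2\leq0$, that is, $X_t=W_t$ almost surely.

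It follows that every Fourier coefficient of the continuous $L^2(\T)$-valued
process
\[
 u(t)-u(0)-\int_0^tb(u)\,ds-\sqrt\varepsilon\sum_{k=1}^K\int_0^tG_k(u)\,d\beta^k_s
\]
vanishes almost surely at each rational time. The process therefore vanishes
identically on one event of probability one, which proves \eqref{eq:weak}.
\end{proof}

\subsection*{Declaration of AI-Assisted Technologies}
The proofs and the text of this paper were produced by an AI system.

\end{document}
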